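\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}

\title{Frustration-free counterexamples to the R\'enyi area law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frustration-free spin systems in two dimensions have approximate ground state projectors of low Schmidt rank, provided that all their subsystems are gapped. We show that a gap of the full system does not suffice. For every dimension $D\geq2$ and every $\eta>0$, we construct uniformly gapped, frustration-free Hamiltonians on boxes of side $L$ whose unique ground states have R\'enyi entanglement entropy at least $L^{D-\eta}$ for every order $\alpha<1$. In two dimensions, these states have no locally gapped parent Hamiltonian.
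\end{abstract}

\section{Introduction}
A spectral gap limits the entanglement of the ground state of a quantum spin system. For spin chains, Hastings proved an area law for the von Neumann entropy \cite{H}. The method of approximate ground state projectors (AGSPs) \cite{ALV,AKLV} also controls the tail of the entanglement spectrum, and with it the R\'enyi entropies of all positive orders \cite{Hu}. Anshu, Arad and Gosset carried this method to frustration-free systems in two dimensions \cite{AAG1,AAG2}. They assume a \emph{local gap}, that is, a uniform gap for all rectangular subsystems. Gaps of subsystems are also the input of the finite-size criteria by which many frustration-free models are shown to be gapped \cite{Anshu,GM,K,LL}.

Two recent results concern Hamiltonians that only have a global gap. The von Neumann area law holds for them in two dimensions \cite{OAI}, while Kuwahara showed that the R\'enyi area law of order $\alpha<1$ fails beyond one dimension \cite{Kuw}. To our knowledge, the case between \cite{AAG2} and \cite{Kuw}, that of frustration-free Hamiltonians with a global gap, has remained open. One could hope that the local gap is a technical assumption there, which can always be arranged by choosing a better parent Hamiltonian. \textit{We show that it is not.}

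Theorem \ref{thm:main} gives gapped frustration-free Hamiltonians whose ground states have almost extensive R\'enyi entropies of all orders $\alpha<1$. The ground states are superpositions of classical configurations with explicit local weights. The main new ingredient is a choice of weights under which the system counts its own slow excitations and accelerates them when few are left. Theorem \ref{thm:parent} draws the consequences for AGSPs and parent Hamiltonians.

\section{Setup and main results}
We place a qudit $\C^d$ at each site of $\Lambda_L=\{1,\dots,L\}^D$ and consider Hamiltonians
\[
H_L=\sum_\mu h_\mu ,
\]
where each $h_\mu$ is an orthogonal projector supported on a set of $\ell^\infty$-diameter at most $R$, and each site lies in at most $J$ of these supports. The numbers $d,R,J$ never depend on $L$.

\begin{ass}\label{ass}
$H_L$ is frustration-free with a unique ground state, i.e., $\dim\ker H_L=1$.
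\end{ass}

The \emph{spectral gap} of $H_L$ is its smallest positive eigenvalue. For a box $Q\subset\Lambda_L$, let $H_Q$ be the sum of the terms supported in $Q$. The \emph{local gap} is the minimum of the spectral gaps of all nonzero $H_Q$.

We cut $\Lambda_L$ into $\{x:x_1\leq\lfloor L/2\rfloor\}$ and its complement. If a unit vector $\psi$ has squared Schmidt coefficients $\lambda_1\geq\lambda_2\geq\dots$ across this cut, its R\'enyi entropy of order $\alpha\in(0,1)$ is
\[
S_\alpha(\psi)=\frac1{1-\alpha}\log\sum_i\lambda_i^\alpha .
\]
The case $\alpha=1/2$ is the logarithmic negativity, and the limit $\alpha\to1$ is the von Neumann entropy $S_1$. An area law is a bound of order $L^{D-1}$, and the largest possible order is $L^D$.

\subsection{R\'enyi entropies on Euclidean lattices}
The following is known about unique ground states with a uniform gap.
\begin{itemize}
\item For $D=1$, one has $S_\alpha=O(1)$ for every $\alpha>0$ \cite{H,AKLV,Hu}.
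\item For $D=2$, one has $S_1=O(L)$ \cite{OAI}.
\item For $D=2$ and frustration-free Hamiltonians with a uniform local gap, the AGSP of \cite{AAG2} gives $S_\alpha\leq L^{1+o(1)}$ for $\alpha\geq1/2$; see Section \ref{sect:parent}.
\item Kuwahara \cite{Kuw} constructed gapped finite-range Hamiltonians in higher dimensions, with interactions supported on a tree, whose ground states have volume-law R\'enyi entropies of order $\alpha<1$. This is the work closest to ours. Frustration-freeness is not among the properties announced there.
\end{itemize}

\begin{thm}[Main result]\label{thm:main}
Let $D\geq2$ and $0<\eta<1$. There are $d,R,J$ and $\gamma,\kappa>0$ such that, for all sufficiently large $L$, there is a Hamiltonian $H_L$ satisfying Assumption \ref{ass}, with spectral gap at least $\gamma$, whose ground state $\psi_L$ satisfies
\begin{equation}\label{eq:main}
S_\alpha(\psi_L)\geq L^{D-\eta}\qquad\text{for all }0<\alpha\leq1-L^{-\kappa}.
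\end{equation}
\end{thm}

\begin{rmk}
\begin{enumerate}[label=(\roman*)]
\item One family of Hamiltonians serves all $\alpha<1$. The Hamiltonians are stoquastic, and one can take $\gamma=10^{-4}/m$ and $\kappa=1/(2m)$ for any integer $m>5/\eta$.
\item The entanglement lies in the tail of the Schmidt spectrum. For $D=2$, the state $\psi_L$ has squared overlap at least $1/2$ with a product state. There is no conflict with the von Neumann area law.
\item We do not reach the exact volume law of \cite{Kuw}, and our Hamiltonians are not translation invariant. We leave open whether frustration-free examples can have either property.
\end{enumerate}
\end{rmk}

\subsection{Discussion}
The ground state has the form $\sum_\sigma e^{-F(\sigma)/2}|\sigma\rangle\otimes\chi(\sigma)$. Here $\sigma$ is a classical configuration, $F$ is a sum of local terms, and $\chi(\sigma)$ is an arrangement of Bell pairs. This form comes from Rokhsar--Kivelson states \cite{RK} and Feynman--Kitaev history states \cite{KSV}. Transporting halves of Bell pairs along a row is the method of \cite{GH,I}. The difficulty is to give a highly entangled configuration a subextensive value of $F$ while keeping a gap.

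We use $W$ rows of length $s$ that cross the cut, each carrying an exclusion process. A bias $\theta$ towards the empty row gives a nonempty row an energy of order $\theta$, and it costs about $\theta s^2$ in $F$. When $N$ rows are nonempty, the bias $\theta\approx1/N$ gives total energy of order one at total cost $s^2$. For $s\ll W$, this is much less than the number $sW$ of Bell pairs. However, $N$ is not a local quantity.

We therefore attach a network that counts the nonempty rows approximately. Once few rows are left, a wave of activity runs backwards through the network and switches on a stronger bias in those rows. Switching it on raises $F$, so the wave carries a reserve from which it pays the increase. The reserve has to cover only the few remaining rows, which keeps $F$ small. A bounded number of such stages suffices.

\subsection{Absence of locally gapped parent Hamiltonians}
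Let $\psi$ be a unit vector. An operator $K$ is a \emph{good AGSP of rank $r$} for $\psi$ if it is a sum of at most $r$ product operators across the cut and
\begin{equation}\label{eq:agsp}
K\psi=K^*\psi=\psi,\qquad \|K\phi\|^2\leq\frac{\|\phi\|^2}{2r}\quad\text{for all }\phi\perp\psi .
\end{equation}
This is the condition used in \cite{ALV,AKLV,AAG1,AAG2}.

\begin{thm}[Main result on parent Hamiltonians]\label{thm:parent}
Let $D=2$, let $0<\eta<1/2$, and take $\psi_L$ from Theorem \ref{thm:main}. Set $\psi_L'=U_L(\psi_L\otimes\zeta_L)$, where $\zeta_L$ is any pure state of a bounded number of extra qubits per site and $U_L$ is any nearest-neighbor circuit of depth at most $L^{1-2\eta}$.
\begin{enumerate}[label=(\roman*)]
\item For large $L$, every good AGSP for $\psi'_L$ has $\log r\geq\frac14L^{2-\eta}$.
\item If $H'_L$ is any family satisfying Assumption \ref{ass} with ground states $\psi_L'$, then the local gap of $H'_L$ tends to zero as $L\to\infty$.
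\end{enumerate}
\end{thm}

A finite-size criterion that derives the gap of every box from the gaps of its small sub-boxes establishes a local gap. By (ii), no such criterion can succeed for any parent Hamiltonian of $\psi_L$, although a gapped one exists.

\section{Proof of Theorem \ref{thm:main}}
We take $D=2$ until Subsection \ref{ssect:D}.

\subsection{Construction of the counting network}
A \emph{network} is a finite directed acyclic multigraph. Its edges $e$ are called wires and have weights $c_e>0$. There are three kinds of vertices.
\begin{itemize}
\item An \emph{input} has no incoming wire and one outgoing wire, of weight $1$.
\item A \emph{sink} has one incoming wire and no outgoing wire.
\item A \emph{gate} $v$ has at most two incoming and at most two outgoing wires. It carries an order-preserving map $\varphi_v$ from incoming to outgoing bits, with $\varphi_v(0)=0$ and
\begin{equation}\label{eq:gate}
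\sum_{e\text{ into }v}c_eb_e\leq\sum_{e\text{ out of }v}c_e\,\varphi_v(b)_e\qquad\text{for all incoming bits }b.
\end{equation}
A gate without incoming wires emits $0$.
\end{itemize}
Given bits on the wires leaving the inputs, we \emph{evaluate} the network by applying the gates in topological order.

\begin{lm}\label{lm:net}
There is an absolute constant $C$ such that, for $W=2^k$ with $k\geq1$, there is a network with $W$ inputs and $(k+1)^2$ sinks with the following properties.
\begin{enumerate}[label=(\roman*)]
\item If it is evaluated with exactly $N$ input bits equal to $1$, then $c_eb_e\leq3N$ for every wire $e$ entering a sink.
\item Its vertices can be placed in a lattice rectangle of width at most $Ck^3$ and height at most $CWk^3$, at most $C$ to a site, so that wires join adjacent sites and the inputs occupy distinct sites of the rightmost column.
\end{enumerate}
\end{lm}

The proof uses the compaction step of streaming quantile algorithms \cite{MP,CKLTV}.

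\begin{proof}
Put $M=k+1$. A \emph{bundle of level $l$} consists of $M$ wires of weight $2^u$ for each $u=0,\dots,l$. Its \emph{value} is $\sum c_eb_e$. Each input wire, together with $M-1$ wires from gates that emit $0$, forms a bundle of level $0$.

We merge two bundles of level $l$ into one of level $l+1$ by doing the following for $u=0,\dots,l$ in turn. Take their $2M$ wires of weight $2^u$ and $M$ carry wires of the same weight. For $u=0$, the carries come from gates that emit $0$. Sort these $3M$ bits in decreasing order with $O(M^2)$ comparator gates $(b,b')\mapsto(b\vee b',b\wedge b')$, which keep the weight $2^u$. The first $M$ wires join the new bundle. Group the other $2M$ in consecutive pairs, and feed each pair into an OR gate whose output has weight $2^{u+1}$. These $M$ outputs are the next carries. The last carries join the new bundle. All gates satisfy \eqref{eq:gate}.

Let $Z_1,Z_2$ be the old values and $Z'$ the new one. Only an OR gate fed with $(1,0)$ changes the total value, and it raises it by $2^u$. Since the bits are sorted, this happens at most once for each $u$. When it does, the $M$ retained bits all equal $1$ and contribute $M2^u$ to $Z'$. Hence $Z'\leq Z_1+Z_2+Z'/M$.

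Merge the $W$ bundles along a binary tree of depth $k$, and end each wire of the last bundle at a sink. Its value is at most $(1-1/M)^{-k}N=(1+1/k)^kN\leq3N$. This proves (i).

So far there are $O(Wk^3)$ vertices. List them recursively: first the left subtree, then the right subtree, then the gates of the merge in topological order. Put the sinks last. Each wire occupies an interval of this list. At any moment, at most one bundle per level is waiting and one merge is in progress, so each position lies in at most $w=O(k^3)$ intervals. We can thus assign columns $1,\dots,w$ to the wires so that wires in the same column have disjoint intervals. Place the $t$th vertex at $(w+1,t)$. Route each wire horizontally to its column, then vertically, and then horizontally to its endpoint. Boundedly many wires visit any site. Subdividing them by identity gates proves (ii).
\end{proof}

\subsection{Construction of the weighted configuration space}\label{ssect:conf}
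Fix an integer $m\geq6$. We use two further parameters, to be chosen in Subsection \ref{ssect:2D}: a power of two $q\geq2$ and a number $\beta>0$. Set
\begin{equation}\label{eq:par}
\begin{gathered}
W=q^m,\qquad s=q^{m-5},\qquad \theta_0=q^{4-m},\qquad n_i=q^{m-i}\quad(0\leq i\leq m),\\
\theta_i=1/n_{i+1},\qquad B_i=s(2\beta+\theta_is)\qquad(1\leq i\leq m-1).
\end{gathered}
\end{equation}
Note that all $\theta_i\leq1$. Take the network of Lemma \ref{lm:net}. \emph{Row $j$} consists of the site of input $j$, numbered $0$, and the $s$ sites to its right, numbered $1,\dots,s$.

We call $i=1,\dots,m-1$ the \emph{stages}. A \emph{configuration} $\sigma$ specifies:
\begin{itemize}
\item for each row $j$, a word $w_j$ in the letters $\circ,\bullet$ of length $\ell_j\in\{0,\dots,s\}$, written on the sites $1,\dots,\ell_j$;
\item separately for each stage, a bit $b_e$ for each wire, an \emph{activity bit} $a_v$ for each vertex, and activity bits $a_{j,x}$ for $1\leq x\leq\ell_j$.
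\end{itemize}
We suppress the stage in the notation for bits, and write $a_{j,0}$ for the activity bit of input $j$. The configuration is \emph{legal} if the following hold in every stage.
\begin{enumerate}[label=(L\arabic*)]
\item At each gate, the outgoing bits are componentwise at least $\varphi_v$ of the incoming bits. If $\ell_j>0$, the bit leaving input $j$ is $1$.
\item $a_u\leq a_v$ for every wire from $u$ to $v$.
\item $a_{j,0}\geq a_{j,1}\geq\dots\geq a_{j,\ell_j}$ for every row.
\end{enumerate}
Let $\Omega$ be the set of legal configurations. A \emph{move} is an unordered pair of legal configurations related by one of these operations.
\begin{enumerate}[label=(M\arabic*)]
\item Flip one wire bit or one activity bit.
\item Change the first letter of a word.
\item Exchange two adjacent different letters of a word, leaving all bits in place.
\item Append $\circ$ to a word, giving the new site the activity bits of its left neighbor.
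\end{enumerate}
The weight of $\sigma\in\Omega$ is $\pi(\sigma)=e^{-F(\sigma)}$, where $F=F_0+F_1+\dots+F_{m-1}$,
\begin{equation}\label{eq:F0}
F_0=\sum_j\Big[\beta\,\one(\ell_j>0)+\sum_{x:\,w_{j,x}=\circ}\log(4q)+\sum_{x:\,w_{j,x}=\bullet}\big(q^{-1}+\theta_0x\big)\Big],
\end{equation}
and, in terms of the bits of stage $i$,
\begin{equation}\label{eq:Fi}
\begin{aligned}
F_i={}&\beta\sum_v(1-a_v)+\beta\sum_eb_e+3n_iB_i\sum_{\text{sinks }v}(1-a_v)+B_i\sum_{e:\,u\to v}(a_v-a_u)c_eb_e\\
&+\sum_j\Big[B_i\sum_{x=0}^{\ell_j-1}(a_{j,x}-a_{j,x+1})\Big(1-\frac xs\Big)+\sum_{x:\,w_{j,x}=\bullet}a_{j,x}(\beta+\theta_ix)\Big].
\end{aligned}
\end{equation}
The terms containing $B_i$ are the reserve, held first at the sinks, then on the wires, and then in the rows. The last sum is the bias that stage $i$ switches on.

The \emph{vacuum} $\sigma_0\in\Omega$ has all words empty, all wire bits $0$ and all activity bits $1$. It satisfies $F(\sigma_0)=0$. For $f:\Omega\to[0,\infty)$, define
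\begin{equation}\label{eq:E}
\E(f)=\sum_{\text{moves }\{\sigma,\sigma'\}}\frac{\big(\sqrt{\pi(\sigma')}f(\sigma)-\sqrt{\pi(\sigma)}f(\sigma')\big)^2}{\pi(\sigma)+\pi(\sigma')},\qquad\|f\|^2=\sum_{\sigma\in\Omega}f(\sigma)^2 .
\end{equation}

\begin{prop}[General gap bound]\label{prop:key}
Let $\nu$ be the largest number of moves containing a given configuration, and suppose that
\begin{equation}\label{eq:beta}
(2\nu+128mW)e^{-\beta}\leq\tfrac12 .
\end{equation}
Then every $f:\Omega\to[0,\infty)$ satisfies
\begin{equation}\label{eq:key}
\|f\|^2\leq2f(\sigma_0)^2+10^4m\,\E(f).
\end{equation}
\end{prop}

We prove this in the next three subsections, and turn it into a spectral gap in Subsection \ref{ssect:ham}.

\subsection{The single-row inequality}
For $\rho,z,\vartheta>0$, give a word $w$ of length at most $s$ the weight
\begin{equation}\label{eq:omega}
\omega(w)=e^{-\beta\one(w\neq\emptyset)}\prod_{x:\,w_x=\circ}\rho\prod_{x:\,w_x=\bullet}ze^{-\vartheta x}.
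\end{equation}
Let $\E_{\rm row}$ be the form \eqref{eq:E} on these words, with weight $\omega$ and operations (M2)--(M4).

\begin{lm}\label{lm:row}
Suppose $\rho+z\leq1$ and $0<\theta\leq\min\{\vartheta,1\}$. Put $p=\rho/(\rho+z)$ and $g=\sqrt p-\sqrt\rho\geq0$. Then, for $f\geq0$,
\[
g^2\sum_{w\neq\emptyset}f(w)^2\leq\frac{50}{\theta}\,\E_{\rm row}(f)+2e^{-\beta}f(\emptyset)^2 .
\]
\end{lm}

\begin{proof}
Write $E=\E_{\rm row}(f)$. Let $P$, $V_{\rm first}$ and $V_{\rm last}$ be the sums of $f(w)^2$ over the nonempty words, the words beginning with $\circ$, and the words ending with $\circ$, respectively.

\textit{Exchanges.} We use the telescoping identity familiar from the XXZ kink Hamiltonian \cite{KN}. Let $w'$ arise from $w$ by replacing one occurrence of $\circ\bullet$ with $\bullet\circ$. With $t=e^{-\vartheta/2}$, we have $\omega(w)=t^2\omega(w')$. The corresponding term of $E$ is
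\[
\frac{(f(w)-tf(w'))^2}{1+t^2}=\frac{(tf(w)-f(w'))^2}{1+t^2}+\tanh(\vartheta/2)\big(f(w)^2-f(w')^2\big).
\]
In a nonempty word, the number of occurrences of $\circ\bullet$ minus that of $\bullet\circ$ equals $\one(\text{first letter }\circ)-\one(\text{last letter }\circ)$. Summing gives $E\geq\tanh(\vartheta/2)(V_{\rm first}-V_{\rm last})$. Since $\tanh(\vartheta/2)\geq\theta/4$,
\begin{equation}\label{eq:r1}
\sqrt{V_{\rm first}}\leq\sqrt{V_{\rm last}}+2\sqrt{E/\theta}.
\end{equation}

\textit{The right end.} The move $\{u,u\circ\}$ contributes $(f(u\circ)-\sqrt y f(u))^2/(1+y)$, where $y=\rho$ if $u\neq\emptyset$ and $y=\rho e^{-\beta}$ otherwise. As $y\leq1$, the triangle inequality in $\ell^2$ gives
\begin{equation}\label{eq:r2}
\sqrt{V_{\rm last}}\leq\sqrt{\rho P}+e^{-\beta/2}f(\emptyset)+\sqrt{2E}.
\end{equation}

\textit{The left end.} Let $p'=\rho/(\rho+ze^{-\vartheta})\geq p$. For a word $u$ of length less than $s$, put
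\[
X=\sqrt{p'}f(\circ u)+\sqrt{1-p'}f(\bullet u),\qquad Y=\sqrt{1-p'}f(\circ u)-\sqrt{p'}f(\bullet u).
\]
The move $\{\circ u,\bullet u\}$ contributes $Y^2$. Since $X\geq0$ and $X^2+Y^2=f(\circ u)^2+f(\bullet u)^2$,
\[
f(\circ u)=\sqrt{p'}X+\sqrt{1-p'}\,Y\geq\sqrt{p'}\sqrt{f(\circ u)^2+f(\bullet u)^2}-\sqrt2\,|Y|.
\]
Taking $\ell^2$-norms over $u$, we obtain
\begin{equation}\label{eq:r3}
\sqrt{pP}\leq\sqrt{V_{\rm first}}+\sqrt{2E}.
\end{equation}
Together, \eqref{eq:r1}--\eqref{eq:r3} give $g\sqrt P\leq5\sqrt{E/\theta}+e^{-\beta/2}f(\emptyset)$. Squaring proves the lemma.
\end{proof}

\subsection{Stuck configurations}
Call $\sigma\in\Omega$ \emph{stuck} if no move from $\sigma$ lowers $F$ by at least $\beta$. Call row $j$ \emph{uniform} if $a_{j,0}=\dots=a_{j,\ell_j}$ in every stage.

\begin{lm}\label{lm:stuck}
Let $\sigma$ be stuck, with exactly $N$ nonempty words. Then all rows are uniform. In every stage $i$ with $N\leq n_i$, all activity bits equal $1$. If $N=0$, then $\sigma=\sigma_0$.
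\end{lm}

\begin{proof}
Fix a stage $i$. Each flip below changes only $F_i$.

Suppose that $a_{j,x}=1$ and $a_{j,x+1}=0$. Setting $a_{j,x+1}=1$ is legal. It lowers the first sum in the second line of \eqref{eq:Fi} by at least $B_i/s=2\beta+\theta_is$, also when $x+1=\ell_j$. It raises the last sum by at most $\beta+\theta_is$. As $\sigma$ is stuck, this cannot occur, so all rows are uniform.

Suppose that a wire bit equals $1$ although (L1) at its initial vertex allows $0$. Setting it to $0$ is legal because the maps $\varphi_v$ preserve order, and it lowers $F$ by at least $\beta$. Hence the wire bits are the evaluation of the network on the input bits $\one(\ell_j>0)$.

Now let $N\leq n_i$, and suppose that some vertex has $a_v=0$. Take the last such $v$ in topological order. All its successors are active, so setting $a_v=1$ is legal. This changes $F$ by
\[
-\beta+B_i\Big(\sum_{e\text{ into }v}c_eb_e-\sum_{e\text{ out of }v}c_eb_e-3n_i\one(v\text{ is a sink})+\one(v\text{ is the input of a nonempty row})\Big).
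\]
The bracket is nonpositive for a gate by \eqref{eq:gate}, and for a sink by Lemma \ref{lm:net}(i). For an input it is zero. This contradicts that $\sigma$ is stuck. So all vertices are active, and by uniformity all activity bits of the stage equal $1$.

If $N=0$, this holds in every stage, and all wire bits vanish because $\varphi_v(0)=0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}
\textit{Configurations that are not stuck.} For each such $\sigma$, choose a move $\{\sigma,\sigma^-\}$ with $y=\pi(\sigma)/\pi(\sigma^-)\leq e^{-\beta}$. Then
\[
f(\sigma)^2\leq4\,\frac{(f(\sigma)-\sqrt yf(\sigma^-))^2}{1+y}+2e^{-\beta}f(\sigma^-)^2 .
\]
Different $\sigma$ give different moves, and a given configuration occurs as $\sigma^-$ at most $\nu$ times. Therefore
\begin{equation}\label{eq:notstuck}
\sum_{\sigma\text{ not stuck}}f(\sigma)^2\leq4\E(f)+2\nu e^{-\beta}\|f\|^2 .
\end{equation}

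\textit{Uniform rows.} For $0\leq i\leq m-1$, let $\Omega_{ij}$ be the set of legal configurations in which row $j$ is nonempty and uniform and, if $i\geq1$, has $a_{j,0}=1$ in stage $i$. Partition $\Omega_{ij}$ into classes of configurations that agree outside the sites $1,\dots,s$ of row $j$. Each class is in bijection with the set of all nonempty words, since the activity bits of the row are fixed by site $0$ and (L1) sees only whether the word is empty. Deleting the word gives one more legal configuration, and different classes give different ones.

On a class enlarged by this configuration, all operations (M2)--(M4) in row $j$ are moves. Let $I$ be the set of stages with $a_{j,0}=1$. By \eqref{eq:F0} and \eqref{eq:Fi}, the weight $\pi$ is proportional there to \eqref{eq:omega} with
\[
\rho=\frac1{4q},\qquad z=e^{-1/q-\beta|I|},\qquad\vartheta=\theta_0+\sum_{i'\in I}\theta_{i'}\geq\theta_i .
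\]
Since $q\geq2$, we have $z\leq1-\frac3{4q}$ and so $\rho+z\leq1-\frac1{2q}$. Thus
\[
g\geq\sqrt\rho\Big(\big(1-\tfrac1{2q}\big)^{-1/2}-1\Big)\geq\tfrac18q^{-3/2}=:g_0 .
\]
If $i\geq1$, then $z\leq e^{-\beta}\leq\rho$ by \eqref{eq:beta}. In that case $p\geq1/2$ and $\rho\leq1/8$, so $g\geq8^{-1/2}=:g_i$. Summing Lemma \ref{lm:row} over classes and rows uses each move at most once, and yields
\begin{equation}\label{eq:rows}
g_i^2\sum_{j=1}^W\sum_{\sigma\in\Omega_{ij}}f(\sigma)^2\leq\frac{50}{\theta_i}\E(f)+2We^{-\beta}\|f\|^2 .
\end{equation}

\textit{Stuck configurations.} Let $\mathcal S_i$ be the set of stuck configurations whose number $N$ of nonempty words satisfies $n_{i+1}\leq N\leq n_i$. By Lemma \ref{lm:stuck}, the sets $\mathcal S_0,\dots,\mathcal S_{m-1}$ cover all stuck configurations other than $\sigma_0$. By the same lemma, each element of $\mathcal S_i$ lies in $\Omega_{ij}$ for at least $n_{i+1}$ values of $j$. The choice \eqref{eq:par} gives
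\[
g_i^2n_{i+1}\geq g_i^2n_{i+1}\theta_i\geq\tfrac1{64},\qquad0\leq i\leq m-1 .
\]
Hence \eqref{eq:rows} implies $\sum_{\sigma\in\mathcal S_i}f(\sigma)^2\leq3200\,\E(f)+128We^{-\beta}\|f\|^2$. Adding these bounds to \eqref{eq:notstuck} and using \eqref{eq:beta}, we find
\[
\|f\|^2-f(\sigma_0)^2\leq(4+3200m)\E(f)+\tfrac12\|f\|^2 .
\]
This proves \eqref{eq:key}.\qed

\subsection{The Hamiltonian and its ground state}\label{ssect:ham}
Suppose that the network and the rows lie in $\Lambda_L$. Store each wire bit at the site of its initial vertex. Each site then holds $O(m)$ bits, so $\Omega\subset\Sigma^{\Lambda_L}$ for an alphabet $\Sigma$ that depends only on $m$. Membership in $\Omega$ is defined by forbidding patterns of bounded diameter. These exclude unused symbols, a letter at a site $x\geq2$ of a row without a letter at $x-1$, and violations of (L1)--(L3). Likewise, $F$ is a sum of functions of bounded range.

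The local Hilbert space is $\C^\Sigma\otimes\C^2\otimes\C^2$. We call the two qubits \emph{static} and \emph{moving}, and put $\Phi=(|00\rangle+|11\rangle)/\sqrt2$. The Hamiltonian $H_L$ is the sum of three kinds of projectors.
\begin{enumerate}[label=(\alph*)]
\item For each forbidden pattern, the projector onto it.
\item At each site, the projector onto the symbols that carry no letter, tensored with $1-|\Phi\rangle\langle\Phi|$.
\item One projector for each local move, defined as follows.
\end{enumerate}
The two configurations of a move differ on a set $X$ of one or two sites. Let $X^+$ be a neighborhood of $X$ of fixed radius, large enough to contain every forbidden pattern and every term of $F$ that involves $X$. Their restrictions $\{\xi,\xi'\}$ to $X^+$ form a \emph{local move}. Replacing $\xi$ by $\xi'$ in any legal configuration, or conversely, again gives a move. The resulting change $t$ of $F$, from $\xi$ to $\xi'$, does not depend on the rest of the configuration. Let $U$ swap the two moving qubits on $X$ for a move of type (M3), and let $U=1$ otherwise. We take the term $A^*A$, where
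\[
A=\frac{e^{-t/2}\langle\xi|\otimes U-\langle\xi'|\otimes1}{\sqrt{1+e^{-t}}}.
\]
It is a projector because $AA^*=1$, and it does not depend on the order of $\xi,\xi'$. The parameters $d,R,J$ of $H_L$ depend only on $m$, and all off-diagonal matrix elements are nonpositive.

For $\sigma\in\Omega$, we define a state $\chi(\sigma)$ of the qubits. In a word of length $\ell$ with $n$ letters $\bullet$, label these letters $1,\dots,n$ from right to left. Label the letters $\circ$ by $n+1,\dots,\ell$ from left to right. The moving qubit at the letter with label $y$ forms the state $\Phi$ with the static qubit at site $y$ of the same row. At every site without a letter, the two qubits form the state $\Phi$.

\begin{lm}\label{lm:ham}
Assume \eqref{eq:beta}. Then $Z=\sum_{\sigma\in\Omega}\pi(\sigma)\leq2$, the kernel of $H_L$ is spanned by
\[
\psi_L=Z^{-1/2}\sum_{\sigma\in\Omega}\sqrt{\pi(\sigma)}\,|\sigma\rangle\otimes\chi(\sigma),
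\]
and the spectral gap of $H_L$ is at least $\gamma=10^{-4}/m$.
\end{lm}

\begin{proof}
Taking $f=\sqrt\pi$ in \eqref{eq:key} gives $Z\leq2$.

The terms (a) and (b) annihilate $\psi_L$. For the terms (c), it suffices to check that $\chi(\sigma')=U\chi(\sigma)$ for each move. Type (M1) leaves the words unchanged. For (M2), the first letter has label $n+1$ in both words, where $n$ counts the later letters $\bullet$, and the other labels agree as well. For (M3), the labels travel with the letters. For (M4), the new letter at site $\ell+1$ has label $\ell+1$, so the pairing is unchanged. Thus $H_L\psi_L=0$.

Let $\Psi=\sum_{\sigma\in\Sigma^{\Lambda_L}}|\sigma\rangle\otimes\Psi(\sigma)$ be orthogonal to $|\sigma_0\rangle\otimes\Phi^{\otimes\Lambda_L}$, and put $f(\sigma)=\|\Psi(\sigma)\|$ for $\sigma\in\Omega$. We bound $\langle\Psi,H_L\Psi\rangle$ from below. The terms (a) contribute at least $\sum_{\sigma\notin\Omega}\|\Psi(\sigma)\|^2$. The terms (b) contribute at least $f(\sigma_0)^2$, since $\sigma_0$ has no letters and $\Psi(\sigma_0)\perp\Phi^{\otimes\Lambda_L}$. Each term (c) contributes a sum of squares, indexed by the configuration outside $X^+$. Keeping only the legal configurations and using the triangle inequality, we get at least
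\[
\sum_{\text{moves }\{\sigma,\sigma'\}}\frac{\big\|\sqrt{\pi(\sigma')}\,U\Psi(\sigma)-\sqrt{\pi(\sigma)}\,\Psi(\sigma')\big\|^2}{\pi(\sigma)+\pi(\sigma')}\geq\E(f).
\]
Proposition \ref{prop:key} now gives $\langle\Psi,H_L\Psi\rangle\geq\gamma\|\Psi\|^2$. This holds on a subspace of codimension one. By the min-max principle, the second eigenvalue of $H_L$, counted with multiplicity, is at least $\gamma$.
\end{proof}

\subsection{Parameters in 2 dimensions}\label{ssect:2D}
\begin{proof}[Proof of Theorem \ref{thm:main} for $D=2$]
Fix an integer $m>5/\eta$, so that $m\geq6$, and put $\kappa=1/(2m)$. Implicit constants may depend on $m$. Let $q$ be the largest power of two with $q^m\leq L/(\log L)^4$, and let $\beta=3\log L$.

For large $L$, the network has height $O(L/\log L)$ and width $O((\log L)^3)$, and $s=o(L)$ is even. We can therefore place the construction in $\Lambda_L$ so that the cut passes between the sites $s/2$ and $s/2+1$ of every row. Since $\nu=O(L^2)$ and $W\leq L$, condition \eqref{eq:beta} holds. Lemma \ref{lm:ham} gives Assumption \ref{ass} and the gap. It remains to prove \eqref{eq:main}.

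\textit{The full configuration.} Let $\sigma_*\in\Omega$ have all words equal to $\bullet^s$, all wire bits $1$ and all activity bits $0$. Using $\theta_0s=1/q$,
\[
F_0(\sigma_*)\leq W\big(\beta+s/q+\theta_0s^2\big)=W\beta+2sW/q .
\]
The network has $O(W(\log L)^6)$ vertices and wires, and $O((\log L)^2)$ sinks. For $i\geq1$, we have $n_i\leq W/q$, $n_i\theta_i=q$ and $qs=W/q^4$. Hence
\[
n_iB_i=2\beta sn_i+qs^2\leq(2\beta+1)sW/q .
\]
Only the first three terms of \eqref{eq:Fi} are nonzero at $\sigma_*$. Since $s\geq q$ and $Z\leq2$, the probability $p_*=\pi(\sigma_*)/Z$ satisfies
\begin{equation}\label{eq:cost}
\log\frac1{p_*}=O\Big(\frac{sW(\log L)^7}{q}\Big)=o\big(sWL^{-\kappa}\big).
\end{equation}

\textit{The entropy.} In $\chi(\sigma_*)$, the moving qubit at site $x$ of a row is paired with the static qubit at site $s+1-x$. All these $sW$ pairs cross the cut. Thus the projection of $\psi_L$ onto the configuration $\sigma_*$ has $2^{sW}$ squared Schmidt coefficients equal to $p_*2^{-sW}$. This projection is a product of two projectors, one on each side of the cut, so it increases no Schmidt coefficient. Consequently $\lambda_i\geq p_*2^{-sW}$ for $i\leq2^{sW}$, and
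\[
S_\alpha(\psi_L)\geq sW\log2-\frac{\alpha}{1-\alpha}\log\frac1{p_*}.
\]
By \eqref{eq:cost}, the right side is at least $sW/2$ for all $\alpha\leq1-L^{-\kappa}$ once $L$ is large. Finally, $sW=W^{2-5/m}$ and $W\geq2^{-m}L/(\log L)^4$. As $5/m<\eta$, we get $sW/2\geq L^{2-\eta}$ for large $L$.
\end{proof}

\subsection{Extension to $D$ dimensions}\label{ssect:D}
\begin{proof}[Proof of Theorem \ref{thm:main} for $D\geq3$]
Place an independent copy of the two-dimensional Hamiltonian in each of the $L^{D-2}$ planes on which $x_3,\dots,x_D$ are constant. The sum has the same gap, and its unique ground state is the tensor product of the copies. R\'enyi entropies are additive under tensor products, which gives \eqref{eq:main}.
\end{proof}

\section{Proof of Theorem \ref{thm:parent}}\label{sect:parent}
\subsection{AGSPs and the logarithmic negativity}
We first record what the bootstrapping argument of \cite{ALV} gives at order $1/2$.

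\begin{lm}\label{lm:agsp}
If $\psi$ has a good AGSP of rank $r$, then $S_{1/2}(\psi)\leq2\log(6r)$.
\end{lm}

\begin{proof}
Let $\phi$ be a unit product vector with $\langle\psi,\phi\rangle=\sqrt{\lambda_1}$. By \eqref{eq:agsp}, we have $K^n\phi=\sqrt{\lambda_1}\,\psi+\phi_n$, where $\phi_n\perp\psi$ and $\|\phi_n\|^2\leq(2r)^{-n}$. The vector $K^n\phi$ has Schmidt rank at most $r^n$. For $n=1$, this gives
\[
\lambda_1=|\langle\psi,K\phi\rangle|^2\leq r\lambda_1\|K\phi\|^2\leq r\lambda_1\Big(\lambda_1+\frac1{2r}\Big),
\]
so $\lambda_1\geq1/(2r)$. The Eckart--Young theorem, applied to $K^n\phi/\sqrt{\lambda_1}$, then yields $\sum_{i>r^n}\lambda_i\leq(2r)^{1-n}$. If $r=1$, it follows that $\psi$ is a product vector. Otherwise, the Cauchy--Schwarz inequality on each range $r^n<i\leq r^{n+1}$ gives
\[
\sum_i\sqrt{\lambda_i}\leq1+\sum_{n\geq0}\sqrt{r^{n+1}(2r)^{1-n}}=1+\frac{\sqrt2\,r}{1-2^{-1/2}}\leq6r .\qedhere
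\]
\end{proof}

\subsection{Conclusion}
We use the following consequence of \cite[Theorem 4.4]{AAG2}; see also \cite[Fact 4.15]{AFJ}.

\begin{thm}[Anshu--Arad--Gosset]\label{thm:AAG}
Fix a local dimension and a positive lower bound on the local gap. Consider a frustration-free sum of plaquette projectors on a rectangular grid with these parameters and a unique ground state. Across a vertical cut of length $n$, the ground state has a good AGSP with $\log r\leq n^{1+o(1)}$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:parent}]
Let $d'$ be the local dimension including the extra qubits. By additivity, $S_{1/2}(\psi_L\otimes\zeta_L)\geq L^{2-\eta}$. The quantity $e^{S_{1/2}/2}$ is the trace norm of the coefficient matrix of the state across the cut. Gates that do not cross the cut leave it unchanged. A gate that crosses the cut is a sum of $(d')^2$ products of contractions, and so is its inverse. It therefore changes $S_{1/2}$ by at most $4\log d'$. There are at most $L^{2-2\eta}$ such gates, so
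\[
S_{1/2}(\psi'_L)\geq L^{2-\eta}-4L^{2-2\eta}\log d' .
\]
Lemma \ref{lm:agsp} proves (i).

For (ii), suppose that the local gap of $H'_L$ stays bounded below along a subsequence, and let $R',J'$ be its locality parameters. Group the sites into $R'\times R'$ blocks aligned with the cut. Complete the blocks at the boundary with extra sites, each fixed to a pure state by an on-site projector. For each $2\times2$ square $Q$ of blocks, let $\Pi_Q$ project onto $(\ker H'_Q)^\perp$.

In a rectangle that is a union of such squares, each term of $H'_L$ lies in one of them, and $H'_Q\leq4(R')^2J'\,\Pi_Q$. The sum of the $\Pi_Q$ over the rectangle thus has the same kernel as the restriction of $H'_L$, and it dominates a fixed positive multiple of that restriction. Hence $\sum_Q\Pi_Q$ is a plaquette Hamiltonian with a uniform local gap. Its unique ground state is $\psi'_L$, tensored with the product state of the added sites. By Theorem \ref{thm:AAG} and Lemma \ref{lm:agsp}, $S_{1/2}(\psi'_L)\leq L^{1+o(1)}$ along the subsequence. This contradicts the lower bound above.
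\end{proof}

\end{document}
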